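# Self-intersection local time for a superprocess over a stochastic flow, by comparison with super-Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of Heuser's theorem that, in dimensions $d\le3$, the generalized self-intersection local time of a superprocess over a stochastic flow exists as an $L^2$ limit, uniformly in the shift, and has a Tanaka-like representation. The moments of the process are dominated by those of a super-Brownian motion, and the occupation density of the latter is bounded. These two facts replace the calculation and estimation of the third and fourth moments.

*MSC:* 60J68, 60G57, 60J55. *Keywords:* superprocess, stochastic flow, self-intersection, occupation density.

## 1. Introduction

Self-intersection local times (SILTs) of superprocesses go back to Dynkin (1988). Renormalized versions, which reach the time diagonal, were constructed by Rosen (1992) and by Adler and Lewin (1991, 1992). The latter authors apply Itô's formula to a smoothed Green function and obtain a Tanaka-like representation in the limit. Mytnik and Villa (2007) treated branching of infinite variance. In all of these models the particles move independently.

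In the superprocess over a stochastic flow (SSF) of Skoulakis and Adler (2001), the particles are also driven by a common noise. Heuser (2012, Theorem 4.3) extended the construction of Adler and Lewin to the SSF for $d\le3$, allowing a spatial shift $u$. That proof enumerates the genealogies of four particles, passes to the limit in the particle system, and estimates one at a time the fourteen terms of the resulting fourth moment formula. We know of no later proof.

Here the construction is kept and the moment calculation is removed. The quantities to be estimated are convolutions of an integrable kernel with the occupation measure. Such a convolution is bounded as soon as the occupation measure has a bounded density. Moreover, the kernel may be taken nonnegative, so a comparison of moments shows that the bounded density is needed only for super-Brownian motion.

Both steps have antecedents. The recursion behind the comparison is the usual moment duality; see Dawson, Li and Wang (2001). Gaussian bounds are inserted into individual moment terms by Lee, Mueller and Xiong (2009) and by Heuser (2012). Super-Brownian motion serves as a benchmark for moments in Ethier and Krone (1995), and Dawson, Vaillancourt and Wang (2019) argue in the same spirit for the ordinary local time under dependent spatial motion. The occupation density of super-Brownian motion is due to Iscoe (1986), and its continuity to Sugitani (1989). We need a moment of its supremum, and prove this directly by two standard devices, doubling of moments and heat-kernel smoothing. The contribution of this paper is to reduce the SILT theorem to these two steps.

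Apart from stochastic calculus, we use only the martingale problem for the SSF and standard bounds on the transition densities of diffusions. No result of Heuser (2012) is used. The wording of the ellipticity hypothesis there needs a correction, which is explained after Assumption 2.1.

## 2. Preliminary definitions

We write $\mu(\phi)=\langle\phi,\mu\rangle=\int\phi\,d\mu$ and denote product measures by juxtaposition. The norm of $L^n(\mathbb R^d)$ is $\|\cdot\|_n$, and that of the Sobolev space $W^{1,1}$ is $\|g\|_{1,1}=\|g\|_1+\|\nabla g\|_1$. The subscripts $K$ and $b$ indicate compact support and boundedness (derivatives included). Fix $T,\lambda>0$. Constants $C$ may depend on these, on the coefficients and on $\mu_0$, but never on $u$ or $\varepsilon$.

Let $b=(b_1,\dots,b_d)$ and the $d\times d'$ matrix $c$ have entries in $C_b^2(\mathbb R^d)$. Each particle follows
$$d\xi^i=b_i(\xi)\,dB^i+(c(\xi)\,dW)^i,$$
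where the Brownian motion $B$ is its own and $W$ is shared by all. Put $\sigma(x,y)=c(x)c(y)^{\mathsf T}$ and $a(x)=\operatorname{diag}(b_i(x)^2)+\sigma(x,x)$. The generators of one particle and of $n$ particles are
$$L=\frac12\sum_{i,j}a_{ij}\,\partial_i\partial_j,\qquad 
L^n=\sum_{p=1}^nL_{x_p}+\sum_{p<q}\sum_{i,j}\sigma_{ij}(x_p,x_q)\,\partial_{x_{p,i}}\partial_{x_{q,j}}.$$

The SSF is the continuous process $\mu$ of finite measures, unique in law, such that for $\phi\in C_K^2$
$$Z_t(\phi)=\mu_t(\phi)-\mu_0(\phi)-\int_0^t\mu_s(L\phi)\,ds \tag{2.1}$$
is a continuous martingale with
$$\langle Z(\phi)\rangle_t=\int_0^t\big[\mu_s(\phi^2)+|\mu_s(c^{\mathsf T}\nabla\phi)|^2\big]\,ds \tag{2.2}$$
[Skoulakis and Adler (2001), Theorem 2.2.1]. By cutoff and localization, (2.1) and (2.2) extend to $\phi\in C_b^2$. In particular $\mu_t(1)$ is Feller's branching diffusion, so $\sup_{t\le T}\mu_t(1)$ has moments of all orders. This supplies the domination in the routine limits below, and makes the local martingales true martingales.

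**Assumption 2.1.** The operators $L^n$, $n\le4$, are uniformly elliptic.

The quadratic form of $2L^n$ is $\sum_{p,i}b_i(x_p)^2\theta_{p,i}^2+|\sum_pc(x_p)^{\mathsf T}\theta_p|^2$, so the assumption says that $\inf_{i,x}|b_i(x)|>0$. This is the hypothesis under which Heuser (2012) works. There it is stated for $L$ alone, and the proof of Lemma 3.2 asserts that every $L^n$ inherits it. That implication is false. Appendix C shows that the theorem itself is false if only $L$ is uniformly elliptic.

**Assumption 2.2.** The measure $\mu_0$ has a bounded, integrable density $m$.

Heuser also assumes that $\mu_0$ has compact support, which we do not need.

*Product approximation.* Let $f(z,x_1,\dots,x_n)$ and its $x$-derivatives up to order two be bounded and continuous, where $z$ is a time or space variable. Then $f$ is a bounded pointwise limit of finite sums of products $\psi(z)\phi_1(x_1)\cdots\phi_n(x_n)$ of $C_K^\infty$ functions. The convergence extends to those derivatives, and to $\partial_zf$ if it is bounded and continuous. To see this, take Bernstein polynomials on large cubes and cut them off.

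*The stochastic integral.* For a finite sum $f_t(y)=\sum_ih^i_t\phi_i(y)$, with $h^i$ continuous and adapted and $\phi_i\in C_K^2$, the integral against $Z$ is $\sum_i\int h^i_t\,dZ_t(\phi_i)$. By (2.2),
$$\mathbb E\Big(\int_0^T\!\!\int f_t(y)\,Z(dt,dy)\Big)^2\le C\|f\|_Z^2,\qquad
\|f\|_Z^2:=\mathbb E\int_0^T\big[\mu_t(f_t^2)+\mu_t(|\nabla f_t|)^2\big]dt. \tag{2.3}$$
As usual, the integral and (2.3) extend by continuity to all pairs $(f,\nabla f)$ that are limits of such sums in $\|\cdot\|_Z$. We call these integrands *admissible*.

*Transition densities.* Let $Q^n_t$ and $q_t^n$ be the semigroup and transition density of $L^n$, and put $q_t=q^1_t$. For $h\in C_K^\infty$, the function $Q^n_th(x)$ lies in $C_b^{1,2}([0,T]\times\mathbb R^{nd})$ and solves $\partial_tQ_t^nh=L^nQ_t^nh$ [Stroock and Varadhan (1979), Section 3.2].

There are also constants $K\ge1$ and $\kappa>0$ such that, with $p_t$ the centered Gaussian density on $\mathbb R^d$ of covariance $\kappa tI$,
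$$q^n_t(x,y)\le K\prod_{i=1}^np_t(x_i-y_i),\qquad |\nabla_yq_t(x,y)|\le Kt^{-1/2}p_t(x-y) \tag{2.4}$$
for $0<t\le T$ and $n\le4$. Such bounds hold for every driftless, uniformly elliptic diffusion with $C_b^2$ coefficients; see Menozzi, Pesce and Zhang (2021), Theorem 1.2(i) and (iv).

Finally, let $X$ be the super-Brownian motion with $X_0=\mu_0$ and transition density $p_t$. It is the SSF with $c=0$ and $b_i\equiv\sqrt\kappa$.

## 3. Three lemmata

The first lemma removes the flow. It holds in every dimension.

**Lemma 3.1.** *For $n\le4$, $t_1,\dots,t_n\in[0,T]$ and Borel $f\ge0$ on $\mathbb R^{nd}$,*
$$\mathbb E\langle f,\mu_{t_1}\cdots\mu_{t_n}\rangle\le K^8\,\mathbb E\langle f,X_{t_1}\cdots X_{t_n}\rangle .$$

*Proof.* See Appendix A. ∎

The second is the only place where the dimension matters.

**Lemma 3.2.** *Let $d\le3$. There is a random variable $S$ with $\mathbb ES^8<\infty$ such that, almost surely,*
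$$\int_0^TX_s(k)\,ds\le S\|k\|_1\qquad\text{for all Borel }k\ge0.$$

*Proof.* See Appendix B. ∎

Together they give the estimate on which the theorem rests. For a function $k$ on $\mathbb R^d$, put
$$I_tk(y)=\int_0^tds\int\mu_s(dx)\,k(x-y).$$

**Lemma 3.3.** *Let $d\le3$. For $t\le T$ and Borel $k\ge0$,*
$$\mathbb E\big[\mu_t(I_tk)^2+\mu_t\big((I_tk)^2\big)\big]\le C\|k\|_1^2.$$

*Proof.* The left side is the integral over $(s,s')\in[0,t]^2$ of
$$\mathbb E\langle k(x_1-x_3)k(x_2-x_4),\mu_s\mu_{s'}\mu_t\mu_t\rangle+\mathbb E\langle k(x_1-x_3)k(x_2-x_3),\mu_s\mu_{s'}\mu_t\rangle .$$
By Lemma 3.1 we may replace $\mu$ by $X$ throughout, at the cost of a factor $K^8$. For $X$, Lemma 3.2 gives $I_tk(y)\le S\|k\|_1$ for all $y$ at once. The left side is therefore at most
$$K^8\,\|k\|_1^2\;\mathbb E\big[S^2\big(X_t(1)^2+X_t(1)\big)\big].$$
The last expectation is bounded for $t\le T$, by the Cauchy–Schwarz inequality. ∎

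## 4. Existence of the generalized self-intersection local time

A function $g$ on $\mathbb R^d$ is identified with the kernel $g(x-y)$, so that
$$\langle g,\mu_s\mu_t\rangle=\iint g(x-y)\,\mu_s(dx)\,\mu_t(dy).$$
The generalized SILT at $u$ is a renormalization of the formal integral $\int_0^Tdt\int_0^tds\,\langle\delta_u,\mu_s\mu_t\rangle$. It is built from the Green function
$$G^{\lambda,u}(x)=\int_0^\infty e^{-\lambda t}q_t(u,x)\,dt .$$

By (2.4), and the Chapman–Kolmogorov equation for $t>T$, we have $\|\nabla q_t(u,\cdot)\|_1\le K(t\wedge T)^{-1/2}$. Hence $G^{\lambda,u}\in W^{1,1}$. As in Appendix F of Heuser (2012), we approximate it in $L^1$ together with its first derivatives. Let $G^{\lambda,u}_\varepsilon\in C_K^\infty$ be any family with
$$\lim_{\varepsilon\to0}\ \sup_u\|G_\varepsilon^{\lambda,u}-G^{\lambda,u}\|_{1,1}=0. \tag{4.1}$$
Such families exist because $C_K^\infty$ is dense in $W^{1,1}$.

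Let $L_2$ denote $L$ acting on the second variable $y$ of a kernel. The renormalized approximation to the SILT is
$$\mathcal L^\lambda_\varepsilon(u,T)=\int_0^T\!dt\int_0^t\!ds\,\langle(\lambda-L_2)G^{\lambda,u}_\varepsilon,\mu_s\mu_t\rangle-\int_0^T\!dt\,\langle G_\varepsilon^{\lambda,u},\mu_t\mu_t\rangle . \tag{4.2}$$

### 4.1. An Itô formula

The following identity is that of Adler and Lewin (1991), in the form given for the SSF by Heuser (2012).

**Lemma 4.1.** *Let $\Psi(x,y)$ and its $y$-derivatives up to order two be bounded and continuous. Then $f_t(y)=\int_0^t\mu_s(\Psi(\cdot,y))\,ds$ is admissible, and*
$$\mu_T(f_T)=\int_0^T\!dt\,\langle\Psi,\mu_t\mu_t\rangle+\int_0^T\!dt\int_0^t\!ds\,\langle L_2\Psi,\mu_s\mu_t\rangle+\int_0^T\!\!\int f_t(y)\,Z(dt,dy).$$

*Proof.* For $\Psi(x,y)=\psi(x)\phi(y)$, this is integration by parts for the product of $\int_0^t\mu_s(\psi)\,ds$ and $\mu_t(\phi)$. In general, use the product approximation. By dominated convergence the integrands converge in $\|\cdot\|_Z$, and the other three terms converge in $L^2(\mathbb P)$. ∎

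### 4.2. Existence

**Theorem 4.2.** *Let $d\le3$, and let $\mu$ be an SSF satisfying Assumptions 2.1 and 2.2. For every $u\in\mathbb R^d$, each term of*
$$\begin{aligned}
\mathcal L^\lambda(u,T)={}&\lambda\int_0^T\!dt\int_0^t\!ds\,\langle G^{\lambda,u},\mu_s\mu_t\rangle-\int_0^T\!dt\,\langle G^{\lambda,u},\mu_t\mu_T\rangle\\
&+\int_0^T\!\!\int_{\mathbb R^d}Z(dt,dy)\int_0^t\!ds\,\langle G^{\lambda,u}(\cdot-y),\mu_s\rangle
\end{aligned}$$
*is well defined in $L^2(\mathbb P)$, and*
$$\|\mathcal L_\varepsilon^\lambda(u,T)-\mathcal L^\lambda(u,T)\|_{L^2(\mathbb P)}\le C\,\|G_\varepsilon^{\lambda,u}-G^{\lambda,u}\|_{1,1}.$$
*In particular, $\mathcal L_\varepsilon^\lambda(u,T)\to\mathcal L^\lambda(u,T)$ in $L^2(\mathbb P)$ as $\varepsilon\to0$, uniformly in $u\in\mathbb R^d$.*

*Proof.* Let $g\in W^{1,1}$, and apply Lemma 3.3 with $k=|g|$ and with $k=|\nabla g|$. For each $t$, almost surely, the integrals $I_tg$ and $\nabla I_tg=-I_t\nabla g$ converge absolutely $\mu_t$-almost everywhere, and
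$$\sup_{t\le T}\|\mu_t(I_tg)\|_{L^2(\mathbb P)}+\|Ig\|_Z\le C\|g\|_{1,1}. \tag{4.3}$$
The same lemma shows that the choice of Borel versions of $g$ and $\nabla g$ is immaterial.

By Lemma 4.1, $Ig$ is admissible for $g\in C_K^\infty$. By (4.3) and density, it is admissible for all $g\in W^{1,1}$. Thus, by (2.3) and (4.3),
$$R(g)=\lambda\int_0^T\mu_t(I_tg)\,dt-\mu_T(I_Tg)+\int_0^T\!\!\int I_tg(y)\,Z(dt,dy)$$
defines a bounded linear map $R:W^{1,1}\to L^2(\mathbb P)$, which does not involve $u$. Now $\mathcal L^\lambda(u,T)=R(G^{\lambda,u})$ by definition, and $\mathcal L^\lambda_\varepsilon(u,T)=R(G_\varepsilon^{\lambda,u})$ by Lemma 4.1. This proves the inequality, and (4.1) gives the uniform convergence. ∎

We close with a remark on interpretation, on which the theorem does not depend. For constant $a$ we have $(\lambda-L_2)G^{\lambda,u}(x-y)=\delta_u(x-y)$, which ties (4.2) to the formal SILT. For variable $a$ this identity fails in general. An approximate delta function is then obtained from the kernels
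$$\Psi_\varepsilon(x,y)=\int_\varepsilon^\infty e^{-\lambda t}q_t(y,x-u)\,dt,\qquad(\lambda-L_2)\Psi_\varepsilon(x,y)=e^{-\lambda\varepsilon}q_\varepsilon(y,x-u).$$

The same proof covers these. After enlarging $\kappa$, we have $|\nabla^j_yq_t(y,x)|\le Ct^{-j/2}p_t(x-y)$ for $j\le2$ and $t\le T$ [Menozzi, Pesce and Zhang (2021), Theorem 1.2(i)–(iii)]. With the semigroup property, this shows that Lemma 4.1 applies to $\Psi_\varepsilon$. For $\varepsilon'<\varepsilon\le T$, both $\Psi_{\varepsilon'}-\Psi_\varepsilon$ and its $y$-gradient are bounded in modulus by $k(x-y)$, where
$$k=C\int_0^\varepsilon t^{-1/2}p_t(\cdot-u)\,dt,\qquad\|k\|_1\le C\sqrt\varepsilon.$$
By Lemma 3.3 and (2.3), the expression (4.2) formed with $\Psi_\varepsilon$ also converges in $L^2(\mathbb P)$, at rate $\sqrt\varepsilon$, uniformly in $u$.

## Appendix A: Proof of Lemma 3.1

For a function $h$ of $k$ space variables, let $\Phi h$ be the sum over $i<j$ of its restrictions to $\{x_j=x_i\}$, each regarded as a function of $k-1$ variables. For $k=1$ put $\Phi h=0$. If $h\in C_b^{1,2}([s,t]\times\mathbb R^{kd})$, then
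$$\langle h_r,\mu_r^k\rangle-\int_s^r\big[\langle(\partial_v+L^k)h_v,\mu_v^k\rangle+\langle\Phi h_v,\mu_v^{k-1}\rangle\big]dv,\qquad s\le r\le t, \tag{A.1}$$
is a martingale. For products this is Itô's formula applied to (2.1): the first term of (2.2) produces $\Phi$, and the second produces the mixed terms of $L^k$. The general case follows by product approximation.

Let $N$ be $n$ plus the number of distinct positive values among $t_1,\dots,t_n$, so that $N\le8$. We prove the lemma with constant $K^N$, by induction on $N$. If all the times vanish, the two expectations are equal.

Otherwise, order the times increasingly. Let $t$ be the largest, $k$ its multiplicity, and $s$ the next largest time (or $0$ if there is none). Put $\nu=\mu_{t_1}\cdots\mu_{t_{n-k}}$, which is known at time $s$. Take $h_r=Q^k_{t-r}h$ in (A.1), with $h\in C_K^\infty$, and condition at time $s$. This gives
$$\mathbb E\langle f,\nu\mu_t^k\rangle=\mathbb E\langle Q^k_{t-s}f,\nu\mu_s^k\rangle+\int_s^t\mathbb E\langle\Phi Q^k_{t-r}f,\nu\mu_r^{k-1}\rangle\,dr \tag{A.2}$$
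for $f=g\otimes h$ with $g$ bounded and Borel, where the operators act on the last $k$ variables. Both sides are integrals of $f$ against finite measures, so (A.2) holds for all Borel $f\ge0$.

The process $X$ satisfies the same identity, with its heat semigroup $P^k$ in place of $Q^k$. By (2.4), $Q^k_rf\le KP^k_rf$ everywhere, and $\Phi$ preserves this inequality. Each moment on the right of (A.2) has index $N-1$: the first has one positive time fewer, and the second has one factor fewer. By induction, the right side of (A.2) is at most $K\cdot K^{N-1}$ times the right side of the identity for $X$. ∎

## Appendix B: Proof of Lemma 3.2

Let $A=\frac\kappa2\Delta$ and $Y=\int_0^\infty e^{-t}X_t\,dt$, so that $\mathbb EY(1)=\|m\|_1$. Here $Z$ denotes the martingale (2.1) of $X$. For $\phi\in C_b^2$, integration by parts for $e^{-t}X_t(\phi)$ gives
$$Y(\phi-A\phi)=\mu_0(\phi)+\int_0^\infty e^{-t}\,dZ_t(\phi). \tag{B.1}$$
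Since $c=0$, the last integral has quadratic variation at most $Y(\phi^2)$.

For $r>0$ define the smooth random functions
$$\ell_r=p_r*Y,\qquad F_r=(1-A)\ell_r=\ell_r-\partial_r\ell_r .$$
Then $F_{r+\eta}=p_\eta*F_r$, and integrating the $r$-derivative of $e^{-r}\ell_{r+\eta}$ gives
$$\ell_\eta=\int_0^\infty e^{-r}F_{r+\eta}\,dr,\qquad\eta>0. \tag{B.2}$$

Take $\phi=p_r(x-\cdot)$ in (B.1). As $p_r^2\le Cr^{-d/2}p_r$, the Burkholder–Davis–Gundy inequality gives, for $n=2,4,8$,
$$\mathbb E|F_r(x)-p_r*m(x)|^n\le Cr^{-nd/4}\,\mathbb E\,\ell_r(x)^{n/2}.$$
Put $U_n=\sup_{\eta>0}(\mathbb E\|\ell_\eta\|_n^n)^{1/n}$ and integrate over $x$ to get
$$(\mathbb E\|F_r\|_n^n)^{1/n}\le\|m\|_n+Cr^{-d/4}\,U_{n/2}^{1/2}. \tag{B.3}$$
Since $d/4<1$, (B.2) and Minkowski's inequality yield $U_n\le\|m\|_n+CU_{n/2}^{1/2}$. Starting from $U_1=\|m\|_1$, we find that $U_2$ and $U_4$ are finite. Hence (B.3) gives
$$(\mathbb E\|F_r\|_8^8)^{1/8}\le C(1+r^{-d/4}).$$

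By Hölder's inequality,
$$\|F_{r+\eta}\|_\infty\le\|p_{r/2+\eta}\|_{8/7}\,\|F_{r/2}\|_8\le Cr^{-d/16}\|F_{r/2}\|_8 .$$
So (B.2) shows that, for all $\eta>0$,
$$\|\ell_\eta\|_\infty\le S_0:=C\int_0^\infty e^{-r}r^{-d/16}\|F_{r/2}\|_8\,dr.$$
Since $d/16+d/4\le15/16$, Minkowski's inequality gives
$$(\mathbb ES_0^8)^{1/8}\le C\int_0^\infty e^{-r}r^{-d/16}(1+r^{-d/4})\,dr<\infty.$$
As $\eta\to0$, the measures $\ell_\eta(x)\,dx$ converge weakly to $Y$, and therefore $Y(dx)\le S_0\,dx$. Take $S=e^TS_0$. ∎

## Appendix C: Ellipticity of $L$ alone is not enough

This appendix only justifies the form of Assumption 2.1, and is not part of the proof of Theorem 4.2. The example rests on the divergence of the three-dimensional Brownian SILT found by Yor (1985). We detect it by chaos expansion, a method used for that SILT by Hu (1996), among others.

Take $d=3$, $b=0$, $c=I$ and $u=0$, and let $\mu_0\ne0$ have a bounded density with compact support. Then $L=\frac12\Delta$ is uniformly elliptic, but $L^2$ is not. The SSF is $\mu_t(\phi)=\nu_t(\phi(\cdot+W_t))$, where $\nu$ is the superprocess without motion ($b=c=0$), independent of $W$. By (2.2), for $s\le t$,
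$$\mathbb E\big[\nu_s(e^{i\theta\cdot x})\,\nu_t(e^{-i\theta\cdot x})\big]=w_s(\theta):=|\hat\mu_0(\theta)|^2+s\,\mu_0(1).$$

The last term of (4.2) does not depend on $W$. With $\rho_\varepsilon=(\lambda-\frac12\Delta)G_\varepsilon^{\lambda,0}$, Fourier inversion thus gives
$$\mathbb E[\mathcal L_\varepsilon^\lambda(0,T)\mid W]=\text{const}+\frac1{(2\pi)^3}\int_0^T\!dt\int_0^t\!ds\int d\theta\;\hat\rho_\varepsilon(\theta)\,w_s(\theta)\,e^{i\theta\cdot(W_s-W_t)}.$$
In the expansion of $e^{i\theta\cdot(W_s-W_t)}$ in iterated Itô integrals, the coefficient of $dW^j_r\,dW^j_{r'}$ is $-\theta_j^2e^{-(t-s)|\theta|^2/2}\,\mathbf 1_{\{s<r<r'<t\}}$. Orthogonality and the Cauchy–Schwarz inequality in $j$ give
$$\mathbb E\,\mathcal L^\lambda_\varepsilon(0,T)^2\ge\frac13\iint_{0<r<r'<T}|h_\varepsilon(r,r')|^2\,dr\,dr',$$
where
$$h_\varepsilon(r,r')=\frac1{(2\pi)^3}\int_0^r\!ds\int_{r'}^T\!dt\int d\theta\;\hat\rho_\varepsilon(\theta)\,w_s(\theta)\,|\theta|^2e^{-(t-s)|\theta|^2/2}.$$

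Whenever $G_\varepsilon^{\lambda,0}\to G^{\lambda,0}$ in $L^1$, we have $\hat\rho_\varepsilon\to1$ and $|\hat\rho_\varepsilon(\theta)|\le C(1+|\theta|^2)$. So for $T/3<r<r'<T/2$,
$$\lim_{\varepsilon\to0}h_\varepsilon(r,r')\ge C^{-1}\int_0^r s\,ds\int_{r'}^T(t-s)^{-5/2}\,dt\ge C^{-1}(r'-r)^{-1/2}.$$
For the last step, keep only those $s$ and $t$ within $r'-r$ of $r$ and $r'$, respectively. The lower bound is not square integrable. By Fatou's lemma $\mathbb E\,\mathcal L_\varepsilon^\lambda(0,T)^2\to\infty$, so there is no $L^2$ limit.
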